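# Preparation Can Reduce the Cost of Calibration Exponentially in the Code Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A larger code suppresses logical errors, but it can also hide the correlation that decides which control to apply. For the distance-$d$ surface code under Gaussian dephasing of variance $\lambda$, we construct a correlation that encoded calibration needs order $\lambda^{-(d+1)/2}$ cycles to learn. A product probe read through the same checks needs order $\lambda^{-1}$. No larger encoded exponent is possible when the control changes the leading logical error rate. At fixed noise the separation is exponential in $d$, and it remains so with quantum memory or delayed extraction. The ratio of total calibration and execution costs is unbounded, even against protocols that use feedback during execution.

---

Syndrome records can calibrate a device without interrupting error correction [1], and for Pauli noise they determine the logical channel under broad conditions [2,3]. Deng [4] showed that they can be an expensive way to choose a control. In a distance-three surface code, he found two dephasing models that favor opposite controls. Telling them apart takes $\Theta(\lambda^{-2})$ encoded cycles but only $\Theta(\lambda^{-1})$ product probes. We determine how large this gap can become as the code grows.

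We use the task of Ref. [4]. A stable label $\theta=\pm1$ selects the noise model. After calibration, an unknown logical state must be stored for $L$ service cycles with a fixed minimum-weight recovery. At every prefix and for both labels, the calibration-averaged channel must be within half-diamond distance $D$ of the identity. The budget $B$ counts calibration and service in units of one cycle.

Let $\mathcal N_\theta$ be the idle noise and $\mathcal P(\rho)=\sum_s\Pi_s\rho\Pi_s$ the dephasing between sectors of the $X$ checks. An *encoded query* is one use of $\mathcal P\mathcal N_\theta\mathcal P$. Arbitrary label-independent operations and unlimited quantum memory are allowed between queries. This includes every encoded experiment of Ref. [4], with any Pauli conjugation and the full physical output. A *product probe* uses the same extractor on a product input, so it omits only the first $\mathcal P$.

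The closest other result is by Morales-Hashemi, Smith, and Cao [5]. For two temporal noise models, a fixed code, and rotation angle $\vartheta\sim\sqrt\lambda\to0$, they show that choosing a final recovery costs $\Theta(\vartheta^{-d})$ complete cycles. Delaying extraction lowers this to $\Theta(\vartheta^{-2})$, and their storage time is itself of order $\vartheta^{-d}$. Our noise has no memory and our exponent corresponds to $\vartheta^{-(d+1)}$. Our bounds also hold uniformly in $d$ at finite noise, stay exponential in $d$ under any delay, and separate total costs. The ingredients we borrow are error suppression by Pauli conjugation or stabilizer signs [6–8], the removal of coherences by syndrome measurement [9,10], product-state correlation probes [4,11], and path counting [12,13].

*A sign that only a long stabilizer detects.—* Take the rotated surface code with $d=2t+1\ge3$, and put $k=t+1$. An idle applies $U(\phi)=\exp(-\frac i2\sum_j\phi_jZ_j)$, with fresh phases in each cycle.

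Two strings of qubits, $E=\{e_0,\dots,e_{h-1}\}$ and $F=\{f_0,\dots,f_{h-1}\}$, leave the left boundary two rows apart and meet at one $X$ check (Sec. S2). Their union $S$ supports a $Z$ stabilizer. We call $S$ the ladder, $E$ and $F$ its rails, and the pairs $(e_c,f_c)$ its rungs. The phases are

$$
\phi_{e_c}=\xi_c+\eta_{e_c},\qquad \phi_{f_c}=\sigma_c\xi_c+\eta_{f_c},\qquad \phi_j=\eta_j\quad(j\notin S).\tag{1}
$$

Here $\sigma_{h-1}=\theta$ and all other $\sigma_c=1$. The background phases $\eta_j$ are independent centered Gaussians of variance $\mu$. The $\xi_c$ are centered Gaussians of variance $\lambda$, either independent (*paired noise*) or all equal (*common noise*).

A $Z$ error on $A\subseteq S$ interferes only with the error on $S\setminus A$. Their class $[A]$ has probability

$$
P_\theta([A])=\pi(A)+\pi(S\setminus A)+2\theta(-1)^{h-|A|}4^{-h}\tau,\qquad \tau=\mathbb E\prod_{c=0}^{h-1}\sin^2\xi_c,\tag{2}
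$$

where $\pi$ does not depend on $\theta$. Conjugating the idle by $X$ on a set $a$ multiplies $\theta$ by $(-1)^{|a\cap S|}$. All labels and Pauli controls therefore give just two logical error rates, $q_+$ and $q_-$. Write $\Delta=q_+-q_-$ and $\bar q=(q_++q_-)/2$. If $\Delta>0$, model $+$ favors conjugating one ladder qubit and model $-$ favors doing nothing.

*When encoded learning is slow.—* The converse applies to any stabilizer code. Let $\mathcal P$ dephase between the sectors of a commuting family of Pauli checks. Let $\mathcal C$ contain the qubit sets $T$ for which $Z_T$ commutes with those checks. Write $\mathcal N_\theta(\rho)=\sum_{A,A'}\chi_\theta(A,A')Z_A\rho Z_{A'}$, and let $\oplus$ denote symmetric difference.

**Theorem 1 (Full-output converse).**

(a) After at most $N$ adaptive encoded queries, the states under the two labels have trace distance at most $N\tau$, where

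$$
\tau=\tfrac12\sum_{A\oplus A'\in\mathcal C}|\chi_+(A,A')-\chi_-(A,A')|.\tag{3}
$$

Identifying $\theta$ with error at most $\delta$ under each label thus requires $N\ge(1-2\delta)/\tau$.

(b) Let the covariances be $\lambda\Sigma_\pm$, related by reversing the phases on a set $J$. Join qubits $i\ne j$ when $(\Sigma_+)_{ij}\neq0$. Let $\kappa$ be the fewest edges in a subgraph whose odd-degree vertices form a set $T\in\mathcal C$ with $|T\cap J|$ odd. Then $\tau=O(\lambda^\kappa)$.

(c) Let the code correct single $Z$ errors, and let the leading single-error syndrome rates agree between the models for each action in a finite menu. Then identification with code-space inputs needs $\Omega(\lambda^{-2})$ queries, even if all quantum outputs are kept.

The example of Ref. [4] has $\kappa=2$. Part (c) extends the sample bound of its syndrome-only theorem to quantum outputs for every code. For the ladder, the quantities $\tau$ in Eqs. (2) and (3) coincide.

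*Encoded queries versus a product probe.—* For paired noise take $h=k$. Then $\tau=\gamma^k$, where

$$
\gamma=\tfrac12(1-e^{-2\lambda})\le\min\{\lambda,\tfrac12\},\qquad p=\gamma/4.
$$

Without background noise, recovery fails only on the class $[E]=[F]$, and Eq. (2) gives $q_\theta=2(1+\theta)p^k$. The right control cancels the two failing amplitudes. The next theorem includes the background.

**Theorem 2 (Exponential separation).** Take paired noise with $h=k$, $0<\lambda\le1$, and $0\le\mu\le\min\{\lambda,1/(25d^4)\}$.

(a) The logical rates obey

$$
\left|\frac{\Delta}{4p^k}-1\right|\le9d^4\mu,\qquad q_-\le8p^k\left(e^{16d^4\mu/\gamma}-1\right).\tag{4}
$$

In particular $\Delta\ge2p^k$. If $\mu\le\gamma/(400d^4)$, then $q_+\ge10q_-$.

(b) Identifying $\theta$ with error $\delta$ requires at least $(1-2\delta)\gamma^{-k}$ encoded queries. In contrast, $\lceil13\gamma^{-1}\ln(1/\delta)\rceil$ product probes suffice. No protocol of any kind succeeds with fewer than $(1-2\delta)/\gamma$ uses of the noise.

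(c) Let each encoded query last any adaptively chosen number of idle intervals, with Pauli pulses between them. At least $(1-2\delta)2^{k-1}/\lambda$ intervals are still required.

The encoded cost is thus at least of the order of the $k$th power of the probe cost, although all correlations have range at most two. The probe prepares $|+\rangle$ on four qubits and $|0\rangle$ elsewhere, and uses two check outcomes.

The encoded bounds are unchanged by label-independent Pauli faults in preparation, extraction, and readout. If such faults alter the probe's two outcomes with probability at most $\epsilon_f<1/2$, then $O[(\gamma+\epsilon_f)\gamma^{-2}(1-2\epsilon_f)^{-2}]$ probes suffice at fixed error. A constant fault rate makes both exponents equal to two at $d=3$, but it leaves a separation at every $d\ge5$.

*From query counts to total cost.—* Let $R_L(q)=[1-(1-2q)^L]/2$, and choose the tolerance

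$$
D_L=R_L(\bar q-\Delta/4).\tag{5}
$$

Its per-cycle rate is halfway between those of a known label and a blind guess. A complete probe costs at most $r$ cycles, and each of the two service pulses costs $\zeta$. We also allow *feedback*: each service cycle's Pauli conjugation may depend on the calibration memory and all earlier syndromes. Reference [4] left this case open.

**Theorem 3 (Total cost).** Take either ladder model with $\Delta>0$, and let $1\le L\le1/(4\bar q)$. Any calibration that identifies $\theta$ with error at most $1/4$ meets tolerance $D_L$. Every encoded protocol that meets it, with or without feedback, has $B\ge1/(4\tau)$. Under the hypotheses of Theorem 2,

$$
B_{\rm prod}\le r\lceil17/\gamma\rceil+(1+2\zeta)L,\qquad B_{\rm enc}\ge\tfrac14\gamma^{-k}.\tag{6}
$$

For $\mu\le\gamma/(400d^4)$, every $L\le\gamma^{-k}$ is admissible. At fixed $\lambda$ and with $L$ polynomial in $d$, the total-cost ratio therefore grows exponentially in $d$.

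For example, take the values $\lambda=10^{-3}$, $L=4600$, $r=20$, and $\zeta=0.02$ of Ref. [4], with $d=7$ and $\mu\le10^{-9}$. Substitution gives $B_{\rm prod}<3.5\times10^5$ and $B_{\rm enc}>2.5\times10^{11}$, at $D_L\approx2\times10^{-11}$. The ratio certified in Ref. [4] is about $5.6$, at $D=0.01$.

These bounds are tight in weak noise. Fix $d$, set $\mu=\varepsilon\lambda$ with any fixed $0<\varepsilon\le1$, and let $\lambda\to0$. Section S6 shows that minimum-weight recovery is then optimal for each cycle, and that the least feasible budgets are

$$
B^*_{\rm prod}=\Theta(\lambda^{-1}+L),\qquad B^*_{\rm enc}=\Theta(\lambda^{-(d+1)/2}).\tag{7}
$$

For $L\ge1/\lambda$ their ratio is $\Theta(1/D_L)$. The same section gives two ceilings. The encoded exponent cannot exceed $k$ when the preferred controls win by margins of order $\lambda^k$. The total-cost ratio cannot exceed $O(1/D_L)$ when $\Delta/\bar q$ is bounded below.

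*A gain that does not shrink with distance.—* The tenfold gain in Theorem 2 uses a background that weakens as $d$ grows. Common noise avoids this. Its covariance is $\lambda(\varepsilon I+v_\theta v_\theta^{\mathsf T})$, with $v_\theta$ equal to $\pm1$ on the ladder and zero elsewhere. This is the local-plus-common form of Ref. [4].

**Theorem 4 (Distance-independent gain).** Take common noise with odd $d\ge11$, $h=\lfloor(d+1)/4\rfloor$, and $\mu=\varepsilon\lambda$ for fixed $0<\varepsilon\le1$. For small $\lambda$ the recovery is optimal for each cycle, and

$$
\lim_{\lambda\to0}\frac{q_+}{q_-}\ge\frac1{1-e^{-20\varepsilon}}.\tag{8}
$$

Identification needs at least $(1-2\delta)/[(2h-1)!!\,\lambda^h]$ encoded queries, while $O(\lambda^{-1}\ln(1/\delta))$ product probes suffice.

At $\varepsilon=1/30$, one conjugation at least halves the leading logical error rate at every such distance. The encoded exponent still grows linearly in $d$, and Theorem 3 applies.

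The models are constructed worst cases, and their service pulses and extraction are ideal. At fixed $\lambda$ and large $d$ we do not claim that minimum-weight recovery is optimal; a decoder adapted to the ladder could do better. Whether a constant gain and an exponential separation can coexist at fixed noise under optimal decoding remains open. Within this scope, learning a control from encoded states can take as long, in powers of $\lambda$, as waiting for a logical failure. The cost of a product probe does not grow with the code.

---

# Supplemental Material

Section S1 proves the general converse. Section S2 defines the ladder and bounds its encoded information, and Sec. S3 bounds the control gap. Section S4 analyzes the probe, completing Theorem 2. Sections S5 and S6 prove the task bounds and their optimality. Section S7 proves Theorem 4.

## S1. What encoded queries can reveal

Expand $U(\phi)=\sum_Aa_AZ_A$, where

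$$
a_A=\prod_{j\in A}[-i\sin(\phi_j/2)]\prod_{j\notin A}\cos(\phi_j/2).
$$

Then $\chi_\theta(A,A')=\mathbb E_\theta\,a_Aa_{A'}^*$.

*Proof of Theorem 1(a).* The operator $\Pi_{s'}Z_A\Pi_s$ vanishes unless $s'-s$ is the syndrome of $A$. Hence, as in Refs. [9,10],

$$
\mathcal P\mathcal N_\theta\mathcal P(\rho)=\sum_{A\oplus A'\in\mathcal C}\chi_\theta(A,A')\,Z_A\mathcal P(\rho)Z_{A'}.
$$

Each map $\rho\mapsto Z_A\mathcal P(\rho)Z_{A'}$ has diamond norm at most one. The two query channels are therefore within half-diamond distance $\tau$.

Now use the standard hybrid argument, changing the label one query at a time. Each change moves the final state by at most $\tau$. A test with both errors at most $\delta$ needs trace distance at least $1-2\delta$. $\square$

The argument also covers queries whose type is chosen classically and adaptively. If query $i$ has distance $\tau_i$, take hybrids whose first $i-1$ queries have label $+$. They give

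$$
\text{trace distance}\le\mathbb E_+\sum_i\tau_i.\tag{S1}
$$

*Proof of (b).* Put $T=A\oplus A'$. The function $a_Aa_{A'}^*$ is odd in $\phi_j$ for $j\in T$ and even in every other phase. Thus $\chi_-=(-1)^{|T\cap J|}\chi_+$, and only sets with $|T\cap J|$ odd contribute to Eq. (3).

By Wick's rule, the order-$\lambda^m$ term of $\chi_+$ is a sum over multigraphs with $m$ edges, loops allowed, whose odd-degree set is $T$. A term vanishes unless its non-loop edges lie in the covariance graph. Deleting loops and pairs of parallel edges preserves $T$, so $m\ge\kappa$. Each entry of $\chi$ is a finite sum of Gaussian characteristic functions and is analytic in $\lambda$. The claim follows. $\square$

*Proof of (c).* In diamond norm,

$$
\mathcal N_\theta(\rho)=\rho+\frac\lambda4\sum_{i,j}(\Sigma_\theta)_{ij}\left(Z_i\rho Z_j-\tfrac12\{Z_iZ_j,\rho\}\right)+O(\lambda^2).
$$

For code-space $\rho$, applying $\mathcal P$ removes the pairs $i,j$ with different syndromes. By correctability, all single errors with syndrome $s$ act on the code as $\pm Z_{j_s}$ for one representative $j_s$. Those with zero syndrome act as scalars and cancel.

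The first-order term is therefore $\lambda\sum_{s\ne0}\omega_{\theta,s}(Z_{j_s}\rho Z_{j_s}-\rho)$, where $\lambda\omega_{\theta,s}$ is the leading probability of $s$. Matching rates leave a distance $O(\lambda^2)$ for each action, and Eq. (S1) applies. $\square$

*Faulty extraction.* Extraction is a Clifford circuit, so its Pauli faults can be propagated to the end. The faulty circuit equals ideal extraction followed by a label-independent data Pauli and outcome flips. Paulis permute the check sectors and hence commute with $\mathcal P$. Encoded experiments with such faults are therefore simulated by the queries above.

## S2. The ladder and its encoded information

### Geometry

Qubits occupy sites $(x,c)$, with row and column in $\{0,\dots,d-1\}$. Face $(y,c)$ contains the qubits in $\{y,y+1\}\times\{c,c+1\}$.

- The $X$ checks are the faces with $y+c$ even, $-1\le y\le d-1$, and $0\le c\le d-2$.
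- The $Z$ checks are the faces with $y+c$ odd, $0\le y\le d-2$, and $-1\le c\le d-1$.

Regard the $X$ checks as vertices, and add unchecked boundary vertices in columns $-1$ and $d-1$. Qubit $(x,c)$ is then an edge from vertex column $c-1$ to vertex column $c$, joining rows $x-1$ and $x$. A *monotone path* has one edge in each column it crosses.

The $X$ checks of vertex column $c$ multiply to $X$ on qubit columns $c$ and $c+1$. Every $T\in\mathcal C$ thus has the same parity in all $d$ columns. It is a stabilizer if that parity is even and a logical operator if it is odd. Logical operators have odd weight, and those of weight $d$ are the monotone paths between the two boundaries.

For $2\le h\le k$, choose $y\in\{t-1,t\}$ with $y+h-1$ even. Let $o$ be the $X$ check $(y,h-1)$, and set

$$
e_c=(y-1,c)\quad(c\le h-2),\qquad e_{h-1}=(y,h-1),\qquad f_c=(y+1,c).
$$

For $h=k$ we have $y=t$. In all cases used below, $1\le y\le d-2$.

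Both rails are monotone paths from the left boundary to $o$. Before $o$, the vertices of $E$ lie in rows $y-2,y-1$ and those of $F$ in rows $y,y+1$. Hence $S$ is a simple path with both ends on the left boundary. Its only subsets in $\mathcal C$ are $\varnothing$ and $S$. It has even column parities, so $Z_S$ is a stabilizer.

### The class law

Averaging the background gives independent $Z$ flips of probability $(1-e^{-\mu/2})/2\le\mu/4$. Let $H$ be the flipped set. This channel is label independent and commutes with $\mathcal P$.

For the remaining phases and $A\subseteq S$, put $\pi(A)=\mathbb E|a_A|^2$. Also,

$$
\mathbb E_\theta\,a_Aa^*_{S\setminus A}=(-i)^{|A|}i^{2h-|A|}\,\mathbb E_\theta\prod_{j\in S}\frac{\sin\phi_j}{2}=\theta(-1)^{h-|A|}4^{-h}\tau.\tag{S2}
$$

These $4^h$ entries are the only label-dependent terms in Eq. (3), so the two definitions of $\tau$ agree. For paired noise, $\tau=(\mathbb E\sin^2\xi)^k=\gamma^k$. Theorem 1(a) now gives the encoded bound in Theorem 2(b), for any $\lambda$ and $\mu$.

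Distinct classes $[A]$ have distinct syndromes. On the code space, a cycle therefore draws $[A]$ with probability $\mathbb E|a_A+a_{S\setminus A}|^2$, draws $H$ independently, and applies $Z_{A\oplus H}$. This proves Eq. (2) and shows that the records are independent of the logical state. The two class laws have total variation distance $\tau$. Conjugation by $X_a$ reverses the phases on $a$, which multiplies Eq. (S2) by $(-1)^{|a\cap S|}$.

### Arbitrary probes and delayed extraction

For paired noise, only the last rung depends on $\theta$. Its label-dependent process-matrix entries are four numbers $\pm\theta p$. Theorem 1(a) with no checks gives distance at most $4p=\gamma$ per use of the noise. This proves the last claim of Theorem 2(b).

Next, let a query contain $m$ intervals separated by Pauli pulses. Apart from the background, the accumulated rung phases are independent centered Gaussian pairs with $V_\pm=\operatorname{Var}(\phi_e\pm\phi_f)\le4m\lambda$. Thus

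$$
|\mathbb E\sin\phi_e\sin\phi_f|=\tfrac12\left|e^{-V_-/2}-e^{-V_+/2}\right|\le\min\{m\lambda,\tfrac12\}.
$$

The label still reverses one phase. The calculation in Eq. (S2) bounds the query distance by $\min\{m\lambda,1/2\}^k\le m\lambda2^{1-k}$. Equation (S1) proves Theorem 2(c).

## S3. The control gap at finite noise

Take paired noise with $h=k$, and represent each class by a set with $|A|\le k$. Call a rung empty, single, or double according to its overlap with $A$. Let $n_0$ and $n_2$ count the empty and double rungs. Then $|A|=k-n_0+n_2$, so $n_2\le n_0$. A *switch* is a pair of adjacent single rungs occupied on opposite rails. Let $s$ count the switches.

**Lemma S1.** Fix $H$ with $|H|=b$. If recovery fails on $A\oplus H$, then $2n_0+s\le2b$. At most $2(4d)^{2b}$ classes fail, and for $b=0$ exactly the class $[E]$ fails.

*Proof.* The recovery $R$ has $|R|\le|A|+b$. Put $R'=R\oplus H$. Failure means that $A\oplus R'$ is logical. Logical weights are odd, so $|R'|\le|A|+2b-1$.

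Every column of $A\oplus R'$ is odd. Hence $R'$ meets each of the $t$ columns beyond the ladder and each of the $n_0+n_2$ columns of empty or double rungs.

At a switch, $A$ violates both rail checks between the two columns. Since $R'$ has the same syndrome, it has at least two edges in those columns. A column takes part in at most two switches, so $R'$ has at least $s$ edges in the columns of single rungs. Therefore

$$
t+n_0+n_2+s\le k-n_0+n_2+2b-1,
$$

which is $2n_0+s\le2b$.

The set $A$ is determined by its initial rail and by $n_0+n_2+s\le2b$ marks. A mark is either a switch, or an empty or double rung together with the rail used next. Each mark has at most $5k$ possibilities. This gives at most $2(5k+1)^{2b}\le2(4d)^{2b}$ sets.

For $b=0$, only $E$ and $F$ remain, and they form one class. Every set equivalent to $E$ has $k$ odd columns, whereas a path of length $t$ joins $o$ to the right boundary. Recovery therefore fails on $[E]$. $\square$

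*Proof of Theorem 2(a).* In $\pi(A)$, an empty rung contributes at most $1$, a single rung contributes $p$, and a double rung contributes $p_2=\mathbb E\sin^4(\xi/2)$. With $z=e^{-\lambda/2}$,

$$
p-p_2=(2z-1-z^4)/4\ge0\qquad(0<\lambda\le1).
$$

The inequality follows from concavity in $z$ and the values at the endpoints. A failing class has $n_2\le n_0\le b$, so Eq. (2) gives

$$
P_\theta([A])\le p^{k-n_0}+p^{k-n_2}+2p^k\le4p^{k-b}.
$$

Let $\bar b=\mathbb E|H|\le d^2\mu/4$, so that $\Pr(|H|=b)\le\bar b^{\,b}/b!$. Since $\pi(E)=\pi(F)=p^k$, we have $P_-([E])=0$. Summing over $b\ge1$,

$$
q_-\le\sum_{b\ge1}\frac{\bar b^{\,b}}{b!}\,2(16d^2)^b\,4p^{k-b}\le8p^k\left(e^{16d^4\mu/\gamma}-1\right).
$$

Each failing class contributes $\pm4p^k$ to $\Delta$, and $[E]$ contributes $+4p^k$. Hence

$$
\left|\frac\Delta{4p^k}-1\right|\le\bar b+2\left(e^{16d^2\bar b}-1\right)\le9d^4\mu,
$$

where the last step uses $d\ge3$ and $d^4\mu\le1/25$. For $\mu\le\gamma/(400d^4)$, these bounds give $q_-<0.33p^k$ and $3.9p^k<\Delta<4.1p^k$. Thus $q_+\ge10q_-$. They also give $\bar q<4p^k$, so $1/(4\bar q)\ge\gamma^{-k}$. $\square$

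## S4. The product probe and its decision rule

This section adapts the two-check probe of Ref. [4] and applies to both ladder models with $\mu\le\lambda$. Prepare $|+\rangle$ on the four qubits of $o$ and $|0\rangle$ elsewhere. Run one idle and the extractor. Let $m_X$ be the outcome of $o$, and $m_Z$ that of the $Z$ check $(y,h-2)$. These checks share exactly the last rung $(e,f)$.

Let $e',f'$ be the other qubits of $o$, which carry only background noise. Given the phases, the means of $m_Z$, $m_X$, and $m_Xm_Z$ are respectively

$$
0,\qquad\cos\phi_e\cos\phi_f\cos\phi_{e'}\cos\phi_{f'},\qquad-\sin\phi_e\sin\phi_f\cos\phi_{e'}\cos\phi_{f'}.
$$

With $\beta=e^{-2\mu}$, averaging gives $\mathbb Em_X=\beta(1-\gamma)$ and $\mathbb Em_Xm_Z=-\theta\beta\gamma$.

Pauli faults in the product preparation or the extractor flip these outcomes independently of their ideal values. Suppose that some flip occurs with probability at most $\epsilon_f<1/2$. For the delivered outcomes, define $Y=m_Z(1-m_X)/2\in\{0,\pm1\}$. Since $1-\beta\le2\gamma$,

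$$
\theta\,\mathbb EY\ge\tfrac12\beta\gamma(1-2\epsilon_f),\qquad\mathbb EY^2\le\tfrac32\gamma+\epsilon_f.
$$

Estimate $\theta$ by the sign of $\sum_{i=1}^nY_i$. Put $\rho_\pm=\Pr(\theta Y=\pm1)$. The Chernoff bound on an error or a tie is $[1-(\sqrt{\rho_+}-\sqrt{\rho_-})^2]^n$, and $(\sqrt{\rho_+}-\sqrt{\rho_-})^2\ge(\mathbb EY)^2/(2\mathbb EY^2)$. The error probability is therefore at most

$$
\exp\left[-\frac{n\beta^2\gamma^2(1-2\epsilon_f)^2}{12\gamma+8\epsilon_f}\right].\tag{S3}
$$

Under the hypotheses of Theorem 2, $\beta^2>0.998$. Setting $\epsilon_f=0$ proves the probe bound in part (b). It also shows that $n=\lceil17/\gamma\rceil$ gives error at most $1/4$.

## S5. Total cost with feedback

The averaged service channel is a logical phase flip. Its half-diamond distance from the identity equals the probability of an odd number of failures.

*Achievability.* Use the control favored by the estimated label throughout service. Since $\bar q\le1/4$, both rates lie in $[0,1/2]$, where $R_L$ is increasing and concave. If the estimate is wrong with probability $w\le1/4$, the service error is

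$$
(1-w)R_L(q_-)+wR_L(q_+)\le R_L(q_-+\Delta/4)=D_L.
$$

Earlier prefixes have smaller error. Section S4 then gives the product cost in Eq. (6).

*Converse.* Let $x_j=\pm1$ be the parity of the failures in the first $j$ service cycles, with $x_0=1$. Let $\nu_j=(-1)^{|a_j\cap S|}$ describe the control chosen for cycle $j$. Given the past, that cycle fails with probability $\bar q+\theta\nu_j\Delta/2$.

Put $M_j=\frac12(\mathbb E_+x_j+\mathbb E_-x_j)$. Then

$$
M_j=(1-2\bar q)M_{j-1}-\frac\Delta2\left(\mathbb E_+-\mathbb E_-\right)[x_{j-1}\nu_j].
$$

The variable $x_{j-1}\nu_j$ is obtained from at most $N$ encoded queries and $L$ draws of $([A],H)$ by label-independent processing. Each query or draw has distance at most $\tau$. Its two laws are therefore within total variation $(N+L)\tau\le B\tau$. It follows that

$$
M_L\le(1-2\bar q)^L+L\Delta B\tau.
$$

The error averaged over the two labels is $(1-M_L)/2$, which is at least $R_L(\bar q)-L\Delta B\tau/2$.

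On the other hand, concavity and $L\bar q\le1/4$ give

$$
R_L(\bar q)-D_L\ge\frac{L\Delta}4(1-2\bar q)^{L-1}\ge\frac{L\Delta}8.
$$

Meeting the target forces $B\tau\ge1/4$. This proves Theorem 3. $\square$

For paired noise, the same proof applies to arbitrary probes with $\tau$ replaced by $\gamma$. Every protocol therefore has $B\ge\max\{L,1/(4\gamma)\}$.

## S6. Optimality in weak noise

*Recovery.* Fix $d$ and $\mu=\varepsilon\lambda$, in either ladder model. Consider a syndrome and logical class whose lightest error has weight $\omega$. Its probability is $O(\lambda^\omega)$, because $P_\theta([A])=O(\lambda^{|A|})$ for $|A|\le h$ and $\Pr(H)=O(\lambda^{|H|})$. Background errors alone give a lower bound of the same order.

The two classes of a syndrome have minimum weights of opposite parity. For small $\lambda$, minimum-weight recovery thus selects the likelier class under both labels and all controls. For a syndrome-resolved $I/Z$ channel, this choice minimizes the single-cycle error over all recovery channels [4, Supplemental Material].

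*Largest encoded exponent.* Consider any two Gaussian dephasing models on this code with covariances $O(\lambda)$. Let $q_{\theta,a}$ be the failure probability under control $a\in\{0,1\}$. Only errors of weight at least $k$ fail, so $q_{\theta,a}=O(\lambda^k)$.

Suppose that the models prefer opposite controls by margins of at least $c_0\lambda^k$. Adding the two inequalities gives $|q_{+,a}-q_{-,a}|\ge c_0\lambda^k$ for some $a$. Preparing logical $|+\rangle$, running that cycle, and measuring logical $X$ samples a failure with probability $q_{\theta,a}$. By Chebyshev's inequality, $O(\lambda^{-k})$ such queries identify the model at fixed error.

*Largest total-cost ratio.* For two rates $q_\pm$ exchanged by the control, the same test has error at most $1/4$ after $\lceil32\bar q/\Delta^2\rceil$ queries. Charging a bounded cost per query, and using $D_L\le L\bar q$, gives

$$
B^*_{\rm enc}=O(\bar q/\Delta^2+L)=O\!\left[L\,(\bar q/\Delta)^2/D_L\right].
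$$

Every protocol costs at least $L$. The ratio is therefore $O(1/D_L)$ when $\Delta/\bar q$ is bounded below.

For paired noise with $\mu=\varepsilon\lambda$, Eq. (4) shows that both $\Delta$ and $\bar q$ are $\Theta(\lambda^k)$. Combining the last display with Sec. S5 proves Eq. (7). Finally, $q_-+\Delta/4\ge\bar q/2$ and $L\bar q\le1/4$ give $D_L=\Theta(L\lambda^k)$, so the ratio attains $\Theta(1/D_L)$ for $L\ge1/\lambda$.

## S7. Common noise with a distance-independent gain

Here $k\ge6$, $h=\lfloor k/2\rfloor$, and $\tau=\mathbb E\sin^{2h}\xi\le(2h-1)!!\,\lambda^h$. Theorem 1, Eq. (S3), and Sec. S6 prove all of Theorem 4 except Eq. (8). Put $u=k-h$ and $\ell=d-h=t+u$. Note that $t\le2u-1$.

### Leading failure rates

No set lighter than $k$ fails. A set of weight $k$ fails exactly when it lies on a monotone path between the boundaries. The order-$\lambda^k$ failures therefore come from disjoint pairs $(A,H)$, with $|A|\le h$, whose union is such a set.

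If $|A|=h$, then $A$ is $E$ or $F$. This class has leading probability $2(1+\theta)(2h-1)!!(\lambda/4)^h$. The set $H$ then consists of $u$ edges on a monotone path from $o$ to the right boundary. Let $W$ count these sets.

If $|A|=h-j$ with $j\ge1$, the leading class probability is $(2h-2j-1)!!(\lambda/4)^{h-j}$, with $(-1)!!=1$. Let $N_j$ count the corresponding pairs $(A,H)$. Each background flip contributes $\varepsilon\lambda/4$, so

$$
\lim_{\lambda\to0}\frac{(4/\lambda)^kq_\theta}{(2h-1)!!\,\varepsilon^u}=2(1+\theta)W+\sum_{j=1}^h\varepsilon^jN_j\frac{(2h-2j-1)!!}{(2h-1)!!}.\tag{S4}
$$

### Counting without top and bottom boundaries

Let $W_\infty(x)$ count the sets of $x$ edges that lie on a monotone $\ell$-step path from a given vertex, in a lattice of unbounded height. Specify the numbers $a_i,b_i$ of up and down steps preceding each chosen edge, the direction of that edge, and the number of final steps. This is a composition of $\ell-x$ into $2x+1$ nonnegative parts, together with $x$ signs. Hence

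$$
W_\infty(x)=2^x\binom{\ell+x}{2x},\qquad\frac{W_\infty(x+1)}{W_\infty(x)}=\frac{2(\ell+x+1)(\ell-x)}{(2x+1)(2x+2)}.
$$

The ratio decreases with $x$. At $x=u$ it is at most $4$, since $\ell-u\le2u-1$ and $\ell+u+1\le4u$. Thus $W_\infty(u+i)\le4^iW_\infty(u)$.

**Lemma S2.** $N_j\le2\binom hj20^jW_\infty(u)$, and $W\ge W_\infty(u)/2$.

*Proof.* Choose the $j$ ladder columns missed by $A$, and then the path through the first $h$ columns. For $j<h$, the path is fixed by its rail in the first occupied column and its direction in each missed column. This allows at most $2\cdot2^j$ paths. For $j=h$ there are at most $d\,2^{h-1}$ paths, and $d\le4h+1\le2^{h+2}$. In both cases the number is at most $2\cdot4^j$.

In each missed column, $H$ contains either the path's edge or nothing. If $i$ of these columns are left empty, $H$ has $u+i$ edges in the last $\ell$ columns. The remaining choices number at most $\sum_i\binom ji4^iW_\infty(u)=5^jW_\infty(u)$. This proves the first bound.

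For the second, choose a set of $u$ edges uniformly in the unbounded lattice. Measured from $o$, the rows of their endpoints are the partial sums of

$$
a_1-b_1,\ \pm1,\ a_2-b_2,\ \pm1,\ \dots
$$

Given their absolute values, these increments have independent fair signs.

For a uniform composition of $t$ into $K=2u+1$ parts, $\mathbb Ea=t/K$ and $\mathbb Ea(a-1)=2\mathbb Eab=2t(t-1)/[K(K+1)]$. Since $t<K$,

$$
\mathbb E(a-b)^2=\frac{2t}K+\frac{2t(t-1)}{K(K+1)}\le4.
$$

The total variance is at most $5u$. By Kolmogorov's maximal inequality, some endpoint lies more than $t$ rows from $o$ with probability at most

$$
\frac{5u}{k^2}\le\frac{5(k+1)}{2k^2}\le\frac12.
$$

Otherwise all endpoints lie in rows $-1,\dots,d-1$, because $y\in\{t-1,t\}$. They can then be joined by a monotone path inside the patch, so the set is counted by $W$. $\square$

### The gain

The double-factorial ratio in Eq. (S4) is at most $(h-j)!/h!$. By Lemma S2, the sum in Eq. (S4) is therefore at most

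$$
2W_\infty(u)\sum_{j\ge1}\frac{(20\varepsilon)^j}{j!}\le4W\left(e^{20\varepsilon}-1\right).
$$

The first term of Eq. (S4) is $4W$ for $\theta=+$ and zero for $\theta=-$. Hence $\lim q_+/q_-\ge1+1/(e^{20\varepsilon}-1)$, which is Eq. (8). $\square$
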